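\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\let\phi=\varphi
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{rmrk}{Remark}
\newtheorem*{exmpl}{Example}

\begin{document}

\title{Hopf's Theorem for Lorentzian Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lorentzian $2$-torus without conjugate points is flat if it is geodesically complete, or of class A, or merely homotopic to a flat torus. In the non-flat tori without conjugate points the lightlike foliations are arranged as in the Clifton-Pohl torus, and a generic time orientable metric has conjugate points. Periodic plane waves show that the rigidity fails in every higher dimension.
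\end{abstract}

\maketitle

\section{Introduction}

Rigidity in the absence of conjugate points is a classical theme in the global theory of geodesics. E.~Hopf \cite{hopf} proved that a Riemannian $2$-torus without conjugate points is flat, and Burago and Ivanov \cite{bi} extended this to all dimensions. In the language of Aubry-Mather theory, the flat tori are the only ones on which every geodesic is minimal. Here we determine how much of this survives for Lorentzian metrics. Hopf's proof integrates over the unit tangent bundle, which now has infinite volume and may carry an incomplete flow. In fact the unrestricted statement is false. Bavard and Mounoud \cite{bm1} showed that the Clifton-Pohl torus has no conjugate points, and that every connected component of the space of Lorentzian metrics on a closed surface contains a metric without conjugate points. Many more examples are given in \cite{mehidi,mounoud}.

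These non-flat examples are incomplete, and they are not of class A, the class of spacetimes for which Suhr \cite{suhr1,suhr2} developed Aubry-Mather theory. Peng, Jin and Cui used that theory to study tori with poles, see \cite{pjc1,pjc2}. In the introduction of \cite{pjc1} they record the existence of a complete non-flat torus without conjugate points as an open problem, and they suggest that Hopf's theorem holds for class A $2$-tori. The known rigidity results for tori assume a symmetry. Guti\'errez, Palomo and Romero \cite{gpr} treat tori with a timelike or spacelike Killing field. The closest result to ours is \cite[Th\'eor\`eme 5.29]{bm2}: a non-flat torus without conjugate points which carries a Killing field resembles the Clifton-Pohl torus and is not homotopic to a flat one. For compactly supported perturbations of the Minkowski plane see \cite{adh}.

We assume no symmetry. Our main result, Theorem \ref{Tmain}, states that Hopf's theorem holds on the entire connected component of the flat metrics, for all complete metrics and for all class A metrics. This settles both questions from \cite{pjc1}. We further describe the lightlike foliations of all non-flat tori without conjugate points, see Theorem \ref{TCP}, and show that the absence of conjugate points is never stable on a time oriented torus, see Theorem \ref{Tgen}.

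The proof has two independent parts. If the lightlike foliations are recurrent, we add the integrated index forms of the timelike and the spacelike geodesics. The curvature cancels, and Denjoy's inequality for circle diffeomorphisms yields cut-off functions on which the remaining energy tends to zero. If a lightlike foliation is not recurrent, a crossing argument for timelike maximizers forces the light cones to rotate around the torus.

Section \ref{results} contains the statements. Section \ref{examples} gives examples which show that neither causal type can be dropped from the hypothesis and that the rigidity is confined to dimension two. The proofs are in Section \ref{proofs}, after a summary of the classical facts they use.

\section{Results}\label{results}

\subsection{Rigidity}\label{secrig}
Manifolds are connected and metrics are $C^\infty$. A Lorentzian manifold $(M,g)$ is {\it without conjugate points} if no nontrivial Jacobi field along a geodesic vanishes twice. On a surface the lightlike geodesics never have conjugate points, and passing from $g$ to $-g$ exchanges the timelike and the spacelike geodesics.

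Two Lorentzian metrics on $M$ are {\it homotopic} if they are joined by a continuous path of Lorentzian metrics. We call $(M,g)$ {\it vicious} if every point lies on a smooth closed timelike curve. Following \cite{suhr1}, a closed time oriented Lorentzian manifold is of {\it class A} if it is vicious and has a globally hyperbolic Abelian cover. For a torus the Abelian cover is the universal cover.

\begin{theorem}\label{Tmain}
Let $(M,g)$ be a closed Lorentzian surface without conjugate points. Then the following statements are equivalent:
\begin{enumerate}[(i)]
\item $g$ is flat.
\item $g$ is homotopic to a flat metric.
\item All lightlike geodesics of $g$ are complete.
\item $(M,g)$ is vicious.
\item The universal cover of $(M,g)$ is globally hyperbolic.
\end{enumerate}
\end{theorem}

\begin{cor}
A Lorentzian $2$-torus without conjugate points which is geodesically complete or of class A is flat.
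\end{cor}

\begin{rmrk}
Together with the examples of \cite{bm1}, the theorem shows that Hopf's theorem is valid on a connected component of the space of Lorentzian metrics if and only if this component contains a flat metric.
\end{rmrk}

\subsection{Recurrent Lightlike Foliations}\label{secrec}
Every closed Lorentzian surface is finitely covered by a time oriented $2$-torus. On such a torus we fix a frame $(E_+,E_-)$ of future-pointing lightlike vector fields with
\begin{equation}\label{Eframe}
g(E_+,E_+)=g(E_-,E_-)=0,\qquad g(E_+,E_-)=-\tfrac12 .
\end{equation}
The orbits of $E_\pm$ form the {\it lightlike foliations} $\F_\pm$.

\begin{definition}
A lightlike foliation is recurrent if either none of its leaves is closed or all of its leaves are closed.
\end{definition}

\begin{theorem}\label{Trec}
Let $(M,g)$ be a time oriented Lorentzian $2$-torus without conjugate points. If both lightlike foliations are recurrent, then $g$ is flat.
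\end{theorem}

No arithmetic condition is imposed on the rotation numbers. The foliations therefore need not be smoothly linearizable, and $g$ is not known beforehand to be conformal to a flat metric.

\subsection{Maximizers in Periodic Planes}\label{secpl}
The geometry around a closed lightlike leaf is described by the following model.

\begin{definition}
A periodic plane is $\R^2$ with a metric $g=-\Omega(t,y)\,dt\,dy$, $\Omega>0$, and an isometry of the form
$$T(t,y)=(t+1,f(y)),$$
where $f$ is an increasing diffeomorphism of $\R$. It is time oriented by $\partial_t+\partial_y$.
\end{definition}

The point $(t,y)$ is moved by $T$ in a timelike direction if $f(y)>y$, and in a spacelike direction if $f(y)<y$.

\begin{prop}\label{Pplane}
If the timelike geodesics of a periodic plane have no conjugate points, then the set $\{f>\id\}$ is empty or an interval.
\end{prop}

\subsection{Tori of Clifton-Pohl Type}\label{seccp}
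By a {\it block} of $\F_\pm$ we mean a connected component of the union of its closed leaves. Unless all leaves are closed, a block is a circle or a compact annulus.

\begin{definition}\label{DCP}
A time oriented Lorentzian $2$-torus is of Clifton-Pohl type if both lightlike foliations have closed leaves, their blocks are pairwise disjoint and finite in number, and the blocks $B_j$, numbered in cyclic order, satisfy:
\begin{enumerate}
\item They belong alternately to $\F_+$ and to $\F_-$.
\item The future-pointing closed leaves in $B_j$ and in $B_{j+2}$ represent opposite homology classes.
\end{enumerate}
\end{definition}

In this case the number of blocks is a multiple of four, and every non-closed lightlike leaf lies in a Reeb component.

\begin{exmpl}
The Clifton-Pohl torus is the quotient of $\R^2\setminus\{0\}$, with the metric $2\,dx\,dy/(x^2+y^2)$, by a homothety. Its blocks are the images of the four half axes.
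\end{exmpl}

\begin{theorem}\label{TCP}
A time oriented Lorentzian $2$-torus without conjugate points is flat or of Clifton-Pohl type.
\end{theorem}

The stability of the second alternative was studied by Mehidi \cite{mehidi} for metrics with a Killing field. She found large families of deformations without conjugate points, and also showed that her examples are limits of metrics with conjugate points. The latter is a general phenomenon.

\begin{theorem}\label{Tgen}
In the space of time orientable Lorentzian metrics on the $2$-torus, endowed with the $C^\infty$-topology, the metrics with conjugate points form an open and dense set.
\end{theorem}

\begin{rmrk}
We do not classify the non-flat tori without conjugate points up to isometry. In particular we leave open the question from \cite{mehidi} whether all of them carry a Killing field.
\end{rmrk}

\section{The Warped Product and Plane Wave Examples}\label{examples}

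Fix a non-constant smooth function $b\colon\R/\Z\to(0,\infty)$. The metrics in this section are classical. They serve here to mark the limits of Theorem \ref{Tmain}. Deforming $b$ to a constant shows that all of them are homotopic to flat metrics.

\subsection{One Causal Type}
Lorentzian Aubry-Mather theory is concerned with causal curves only. These do not suffice for rigidity.

\begin{prop}
The metric $g=-dt^2+b(t)^2dx^2$ on $\R^2/\Z^2$ is complete, of class A and not flat. Its timelike geodesics have no conjugate points.
\end{prop}

\begin{proof}
The metric is conformal to a flat one, hence of class A, and its curvature is $b''/b$. Along a geodesic $b^2\dot x$ and $\dot t^2-b^2\dot x^2$ are constant. So the velocity is bounded and the geodesic is complete. The Killing field $\partial_x$ is nowhere tangent to a timelike geodesic. Its normal component is thus a solution of the scalar Jacobi equation without zeros, and Sturm's separation theorem excludes conjugate points.
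\end{proof}

The metric $-g$ is the corresponding example for spacelike geodesics.

\subsection{Higher Dimensions}
For $m\ge3$ write the points of $\R^m$ as $(u,v,x)$ with $x\in\R^{m-2}$, and consider the plane wave in Rosen coordinates
$$g=-du\,dv+b(u)^2|dx|^2,$$
time oriented by $\partial_u+\partial_v$.

\begin{prop}
The torus $(\R^m/\Z^m,g)$ is complete, of class A and without conjugate points, but it is not flat.
\end{prop}

\begin{proof}
The geodesic equations read
$$\ddot u=0,\qquad b(u)^2\dot x=\xi=\text{const},\qquad \ddot v=-2b'(u)b(u)^{-3}|\xi|^2 .$$
Their solutions exist for all times. The geodesic in $\R^m$ starting at $(u_0,v_0,x_0)$ with velocity $(u_1,v_1,x_1)$ satisfies
$$u(1)=u_0+u_1,\qquad x(1)=x_0+b(u_0)^2\bar\beta\,x_1,\qquad \bar\beta:=\int_0^1 b(u_0+su_1)^{-2}ds>0,$$
and $v(1)-v_1$ is a smooth function of $(u_1,x_1)$. We can solve successively for $u_1$, $x_1$ and $v_1$. Hence every exponential map of $(\R^m,g)$ is a diffeomorphism, and there are no conjugate points.

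The orbits of $\partial_u+\partial_v$ in the torus are closed and timelike. Future-pointing vectors satisfy $\dot u,\dot v\ge0$ and $b^2|\dot x|^2\le\dot u\dot v$, so their Euclidean norm is bounded by a multiple of $\dot u+\dot v$. The level sets of $u+v$ in $\R^m$ are therefore Cauchy hypersurfaces, and the torus is of class A.

Along the geodesic $s\mapsto(s,0,0)$ the Jacobi field $\partial_{x^1}$ is $b(s)$ times a parallel field. Since $b''\not\equiv0$, the metric is not flat.
\end{proof}

\begin{rmrk}
The stable time separation $\mathfrak l$ of \cite{suhr2} does not distinguish these tori from flat ones. The timelike geodesic above has squared length $\Delta u\,\Delta v-|\Delta x|^2/\bar\beta$, and $\bar\beta$ tends to $\beta:=\int_0^1b^{-2}$ for $\Delta u\to\infty$. Thus $\mathfrak l(u,v,x)=\sqrt{uv-|x|^2/\beta}$, as for the constant function $b=\beta^{-1/2}$. We do not know whether every class A torus without conjugate points is a plane wave.
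\end{rmrk}

\section{Proofs}\label{proofs}

\subsection{Notation and Background}

\subsubsection{Flows on the torus}
The first two facts go back to Poincar\'e, Bendixson, Kneser and Siegel, see \cite[Chapter I]{hh} and \cite{pdm}. Let $E$ be a smooth vector field without zeros on the $2$-torus $M$.

\begin{fact}\label{Fflow}
The closed orbits of $E$ represent, up to sign, a single primitive homology class, and their union is closed. If there is no closed orbit, then some embedded circle transversal to $E$ meets every forward and every backward orbit. Whenever such a circle exists, there are coordinates $(t,x)\in\R^2/\Z^2$ on $M$ in which $E$ is a positive multiple of $\partial_t+a(t,x)\partial_x$. If all orbits are closed, there are such coordinates with $a=0$.
\end{fact}

\begin{fact}\label{FPB}
Lift $E$ to a cylinder covering $M$. Then the limit set of a relatively compact half orbit is a closed orbit. If the half orbit is not itself closed, it spirals onto this closed orbit from one side, and so do all orbits sufficiently close to the closed orbit on that side, in the same direction of time.
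\end{fact}

The third fact combines Denjoy's theorem with Denjoy's inequality, see \cite[Chapitre VI]{herman}.

\begin{fact}\label{FDenjoy}
Let $F\colon\R\to\R$ be a lift of a smooth orientation preserving circle diffeomorphism with irrational rotation number, and let $p_n/q_n$ be the convergents of this number. Then $F^{q_n}-\id-p_n\to0$ uniformly, and
$$|\log (F^{q_n})'|\le\int_0^1|(\log F')'|\,dx .$$
\end{fact}

\subsubsection{Lorentzian geometry}
We refer to \cite{bee} for causality theory. We write $p\le q$ if $q=p$ or $q\in J^+(p)$, we write $p\ll q$ if $q\in I^+(p)$, and $d$ denotes the time separation. In a globally hyperbolic spacetime $d$ is finite and continuous, any two points $p\ll q$ are joined by a timelike geodesic of length $d(p,q)$, and every future inextendible causal geodesic leaves every compact set. Further there is a smooth connected spacelike Cauchy hypersurface, see \cite{bs}.

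In a periodic plane $\le$ is the coordinatewise order. The sets $J^+(p)\cap J^-(q)$ are rectangles, so the plane is globally hyperbolic. We set
$$z_i(x):=T^i(0,x)=(i,f^i(x))\quad\text{and}\quad h(x,x'):=d(z_0(x),z_1(x')).$$
The function $h$ is continuous, and $d(z_i(x),z_{i+1}(x'))=h(x,x')$ for all $i\in\Z$. For $i\le j$ we have
\begin{equation}\label{Eorder}
z_i(x)\le z_j(x')\iff x\le f^{j-i}(x').
\end{equation}

\subsubsection{The frame bundle}
Let $(M,g)$ be a time oriented Lorentzian $2$-torus. By \eqref{Eframe} there is a $1$-form $\omega$ with $\nabla E_\pm=\pm\,\omega\otimes E_\pm$. Consequently
$$\dv E_\pm=\pm\,\omega(E_\pm)\quad\text{and}\quad R(v,w)E_\pm=\pm\, d\omega(v,w)E_\pm .$$
The metric is flat if and only if the function $\kappa:=2\,d\omega(E_+,E_-)$ vanishes.

Set $P:=M\times\R$ and $d\mu:=d\!\vol_g\,d\theta$. For $\sigma=\pm1$ we attach to $(p,\theta)\in P$ the orthogonal unit vectors
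$$v=e^\theta E_++\sigma e^{-\theta}E_-\quad\text{and}\quad \nu=e^\theta E_+-\sigma e^{-\theta}E_-$$
at $p$. Through $v$, the space $P$ is identified with a component of the timelike unit bundle if $\sigma=1$, and with a component of the spacelike unit bundle if $\sigma=-1$. Along a curve with velocity $v$ we have $\nabla_vv=(\dot\theta+\omega(v))\nu$. The two geodesic flows are therefore generated by
$$X_\sigma=Y_++\sigma Y_-,\qquad\text{where}\quad Y_\pm:=e^{\pm\theta}\big(E_\pm\mp(\dv E_\pm)\,\partial_\theta\big).$$
Both $Y_+$ and $Y_-$ are divergence free with respect to $\mu$. Along a geodesic $\nu$ is parallel and $R(\nu,v)v=\sigma\kappa\nu$. Hence $w\nu$ is a Jacobi field if and only if
\begin{equation}\label{EJacobi}
\ddot w+\sigma\kappa w=0 .
\end{equation}
Exchanging $E_+$ with $E_-$ and $\theta$ with $-\theta$ exchanges $Y_+$ with $Y_-$.

\subsection{Proofs to Section \ref{secrec}}

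A recurrent foliation need not have a smooth transverse invariant measure. The following lemma provides a substitute.

\begin{lemma}\label{Lm}
If $\F_+$ is recurrent, then there exist $C<\infty$ and smooth functions $m_n\colon M\to(0,\infty)$, converging uniformly to $0$, such that
$$|\dv(m_n^{-1}E_+)|\le C\quad\text{and}\quad|\dv(m_nE_-)|\le C$$
for all $n$.
\end{lemma}

\begin{proof}
Choose coordinates as in Fact \ref{Fflow} and set $W:=\partial_t+a\partial_x$. We first construct smooth functions $u_n$ on $M$ without zeros, such that $u_n\to0$ uniformly, $\partial_xu_n$ is uniformly bounded and
\begin{equation}\label{Eu}
(Wu_n)(t,x)=a(t,x+u_n(t,x))-a(t,x).
\end{equation}
If all leaves are closed, then $a=0$ and we take $u_n:=1/n$.

If no leaf is closed, let $\Psi_t\colon\R\to\R$ map the value of a solution of $\dot x=a(t,x)$ at time $0$ to its value at time $t$. Then $F:=\Psi_1$ has irrational rotation number. With the convergents $p_n/q_n$ set
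$$u_n(t,x):=\Psi_t\circ F^{q_n}\circ\Psi_t^{-1}(x)-x-p_n .$$
Along a solution this reads $u_n(t,x(t))=x(t+q_n)-x(t)-p_n$. Hence $u_n$ is $\Z^2$-periodic and satisfies \eqref{Eu}. A zero of $u_n$ would lie on a closed leaf. For $t\in[0,1]$ the maps $\Psi_t^{\pm1}$ have uniformly bounded derivatives, and they commute with integer translations. So the two remaining properties follow from Fact \ref{FDenjoy}.

By \eqref{Eu} the derivatives $\partial_tu_n=Wu_n-a\,\partial_xu_n$ are uniformly bounded as well. Denote by $\dv_0$ the divergence with respect to $dt\,dx$. Then \eqref{Eu} and Taylor's formula give
$$\big|\dv_0(u_n^{-1}W)\big|=\frac{|u_n\,\partial_xa-Wu_n|}{u_n^2}\le\frac12\|\partial_x^2a\|_\infty .$$
Write $E_+=\lambda W$ and $d\!\vol_g=\lambda'\,dt\,dx$ with positive functions $\lambda,\lambda'$, and set $m_n:=\lambda\lambda'|u_n|$. Then $\dv(m_n^{-1}E_+)=\dv_0(|u_n|^{-1}W)/\lambda'$ is uniformly bounded. The second estimate holds since the $m_n$ are bounded in $C^1$.
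\end{proof}

\begin{lemma}\label{Lcut}
If both lightlike foliations are recurrent, then the vector fields $X_{\pm1}$ are complete, and there are functions $\chi_N\in C^\infty_c(P)$ such that
$$\lim_{N\to\infty}\int_P(Y_+\chi_N)^2+(Y_-\chi_N)^2\,d\mu=0$$
and such that $\chi_N=1$ on any given compact set for $N$ sufficiently large.
\end{lemma}

\begin{proof}
Take $m_n$ from Lemma \ref{Lm} and set $\zeta_n:=\theta+\log m_n$. Then
$$Y_+\zeta_n=-e^{\zeta_n}\dv(m_n^{-1}E_+)\quad\text{and}\quad Y_-\zeta_n=e^{-\zeta_n}\dv(m_nE_-).$$
Thus $|Y_\pm\zeta_n|\le eC$ on the shell $S_n:=\{0\le\zeta_n\le1\}$, and $\mu(S_n)=\vol_g(M)$. Since $m_n\to0$ uniformly, we can pass to a subsequence such that $\theta>0$ on $S_1$ and $\min_{S_{n+1}}\theta>\max_{S_n}\theta$ for all $n$. Exchanging the two foliations, we obtain functions $\zeta_n'=-\theta+\log m_n'$ and shells $S_n'\subseteq\{\theta<0\}$ with the symmetric properties.

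Fix a smooth function $\phi\colon\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The locally finite sum
$$\rho:=\sum_{n\ge1}\big(\phi(\zeta_n)+\phi(\zeta'_n)\big)$$
is a proper function on $P$. It is locally constant outside the shells, and the shells are pairwise disjoint. So $Y_\pm\rho$ is bounded, which implies that $X_{\pm1}$ is complete.

Set $\chi_N:=\phi(2-\rho/N)$. This function equals $1$ on $\{\rho\le N\}$ and $0$ on $\{\rho\ge2N\}$, and $|Y_\pm\chi_N|=O(1/N)$. Since $\rho\ge n-1$ on $S_n\cup S_n'$, the differential of $\chi_N$ vanishes outside the shells with $n\le2N$. Their total measure is $4N\vol_g(M)$. The integral in question is therefore $O(1/N)$.
\end{proof}

The conclusion is a variant of Hopf's integration \cite{hopf}, see \cite{bp} for another version on a non-compact phase space. The cut-off functions are used as in the theory of stable minimal surfaces, see \cite{fcs}.

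\begin{proof}[Proof of Theorem \ref{Trec}]
For $\chi,\psi\in C_c^\infty(P)$ and $\sigma=\pm1$ set
$$Q_\sigma(\chi,\psi):=\int_P (X_\sigma\chi)(X_\sigma\psi)-\sigma\kappa\,\chi\psi\;d\mu .$$
We claim that $Q_\sigma$ is positive semidefinite. Let $\Phi_s$ be the flow of $X_\sigma$, which is complete by Lemma \ref{Lcut}. Along the orbit of any $z\in P$, no nontrivial solution of \eqref{EJacobi} has two zeros. By Jacobi's classical criterion
$$\int_\R\dot w(s)^2-\sigma\kappa(\Phi_sz)\,w(s)^2\,ds\ge0$$
for all $w\in C_c^\infty(\R)$. Insert $w(s)=\eta(s)\chi(\Phi_sz)$, where $\eta\in C_c^\infty(\R)$ and $\int\eta^2=1$, and integrate over $z$. As $\Phi_s$ preserves $\mu$ and $\int\eta\dot\eta=0$, we obtain
$$Q_\sigma(\chi,\chi)+\int_\R\dot\eta^2\,ds\int_P\chi^2\,d\mu\ge0 .$$
By rescaling $\eta$ we can make $\int\dot\eta^2$ arbitrarily small. This proves the claim.

In the sum of the two forms the curvature terms and the mixed terms cancel. With Lemma \ref{Lcut} we get
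$$0\le Q_1(\chi_N,\chi_N)\le(Q_1+Q_{-1})(\chi_N,\chi_N)=2\int_P(Y_+\chi_N)^2+(Y_-\chi_N)^2\,d\mu\to0 .$$
Let $\psi\in C_c^\infty(P)$. For large $N$ we have $\chi_N=1$ near the support of $\psi$, and the Cauchy-Schwarz inequality for $Q_1$ yields
$$\Big(\int_P\kappa\psi\,d\mu\Big)^2=Q_1(\chi_N,\psi)^2\le Q_1(\chi_N,\chi_N)\,Q_1(\psi,\psi)\to0 .$$
Since $\psi$ is arbitrary, $\kappa$ vanishes.
\end{proof}

\subsection{Proofs to Section \ref{secpl}}

The next lemma is a case of the Lorentzian Hadamard-Cartan theorem, see \cite[Chapter 11]{bee}. We include the short proof.

\begin{lemma}\label{Luniq}
Assume that the timelike geodesics of a periodic plane have no conjugate points. Then any two points $p\ll q$ are joined by exactly one timelike geodesic. It has length $d(p,q)$ and depends continuously on $(p,q)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of future-pointing timelike vectors in the domain of $\exp_p$. It is open and connected, and $\exp_p\colon\mathcal D\to I^+(p)$ is a local diffeomorphism. We show that this map is proper.

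Let $v_n\in\mathcal D$ with $\exp_p(v_n)\to q\in I^+(p)$. The segments $\exp_p([0,1]v_n)$ lie in a fixed compact rectangle. With $|.|$ the Euclidean norm, we can assume that $v_n/|v_n|$ converges to a causal vector $w$. For some $s>0$ the point $\exp_p(sw)$ is defined and lies outside the rectangle. Hence $|v_n|<s$ for large $n$, and a subsequence of $v_n$ converges to some $v\in[0,s]w$ with $\exp_p(v)=q$. The lightlike geodesics from $p$ run in the boundary of the quadrant $I^+(p)$, so $v\in\mathcal D$.

The map is thus a covering of the quadrant, and hence a diffeomorphism. The unique timelike geodesic from $p$ to $q$ is the maximizing one. Continuity follows from the implicit function theorem.
\end{proof}

We will compare a maximizer with its own translate, as is customary in Aubry-Mather theory, see \cite{bangert}.

\begin{proof}[Proof of Proposition \ref{Pplane}]
Set $G:=\{f>\id\}$ and $\delta(x):=h(x,x)$. The function $\delta$ is continuous, positive on $G$ and zero elsewhere. Assume that some $c\notin G$ lies between two points of $G$.

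{\it Step 1: A family of maximizers.} Choose $\e>0$ such that $\delta$ attains the value $\e$ on both sides of $c$. Let $(w_0,w_1)$ be the component of $\{\delta<\e\}$ containing $c$, so that $\delta(w_0)=\delta(w_1)=\e$. Let $\alpha_0$ be the smallest and $\beta_0$ the largest element of $[w_0,w_1]\setminus G$. Both are fixed points of $f$. Choose $\alpha_1,\beta_1$ with
$$w_0<\alpha_1<\alpha_0\le\beta_0<\beta_1<w_1$$
and consider the connected set
$$K:=\big(\{\alpha_1\}\times[\beta_0,\beta_1]\big)\cup\big([\alpha_1,\alpha_0]\times\{\beta_1\}\big).$$
Every $(\alpha,\beta)\in K$ satisfies $\alpha<\beta$.

Since $f>\id$ on the compact intervals $[w_0,\alpha_1]$ and $[\beta_1,w_1]$, there is a $j\ge1$ with $f^j(w_0)\ge\alpha_1$ and $f^j(\beta_1)\ge w_1$. Let $n>j$ and $(\alpha,\beta)\in K$. By \eqref{Eorder} we have
\begin{align*}
&z_0(\alpha)\le z_j(w_0)\ll z_{j+1}(w_0)\ll\dots\ll z_n(w_0)\le z_n(\beta)&&\text{if }\alpha=\alpha_1,\\
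&z_0(\alpha)\le z_0(w_1)\ll z_1(w_1)\ll\dots\ll z_{n-j}(w_1)\le z_n(\beta)&&\text{if }\beta=\beta_1 .
\end{align*}
In both cases the reverse triangle inequality gives
\begin{equation}\label{Elow}
d(z_0(\alpha),z_n(\beta))\ge(n-j)\e .
\end{equation}
Let $\gamma$ be the timelike geodesic from $z_0(\alpha)$ to $z_n(\beta)$. It is the graph of a strictly increasing function $y\colon[0,n]\to\R$. Define $x_i$ by $(i,y(i))=z_i(x_i)$. Then $x_0=\alpha$, $x_n=\beta$ and, $\gamma$ being maximal,
\begin{equation}\label{Esum}
d(z_0(\alpha),z_n(\beta))=\sum_{i=0}^{n-1}h(x_i,x_{i+1}).
\end{equation}

{\it Step 2: The sequence $(x_i)$ is not monotone.} Choose $\e'$ with $\max_{[\alpha_1,\beta_1]}\delta<\e'<\e$. By uniform continuity there is a $C<\infty$ with
$$h(x,x')\le\e'+C|x'-x|\quad\text{for all }x,x'\in[\alpha_1,\beta_1].$$
If $(x_i)$ is non-decreasing, the sum in \eqref{Esum} is at most $n\e'+C(\beta_1-\alpha_1)$. We now fix $n$ so large that this is less than $(n-j)\e$. Then \eqref{Elow} shows, for every $(\alpha,\beta)\in K$, that one of the differences $x_{i+1}-x_i$ is negative. Another one is positive because $\alpha<\beta$.

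{\it Step 3: The crossing.} The geodesic $T^{-1}\gamma$ is the graph of $t\mapsto f^{-1}(y(t+1))$. Set
$$\Delta\colon[0,n-1]\to\R,\qquad\Delta(t):=f^{-1}(y(t+1))-y(t).$$
Since $\Delta(i)=f^i(x_{i+1})-f^i(x_i)$, this function takes both signs. If it had two zeros, then $\gamma$ and $T^{-1}\gamma$ would share a segment by Lemma \ref{Luniq}, and $\Delta$ would vanish identically. So $\Delta$ has exactly one zero, and
\begin{equation}\label{Esign}
\Delta(0)\,\Delta(n-1)<0 .
\end{equation}
The number $\Delta(0)$ depends continuously on $(\alpha,\beta)$. Its sign is therefore constant on $K$.

For $(\alpha,\beta)=(\alpha_0,\beta_1)$ we have $y(1)>y(0)=\alpha_0=f(\alpha_0)$, and hence $\Delta(0)>0$. For $(\alpha,\beta)=(\alpha_1,\beta_0)$ we have $y(n-1)<y(n)=\beta_0=f(\beta_0)$. Hence $\Delta(n-1)>0$, and $\Delta(0)<0$ by \eqref{Esign}. This is a contradiction.
\end{proof}

\subsection{Proofs to Section \ref{seccp}}\label{secpcp}

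Let $(M,g)$ be a time oriented Lorentzian $2$-torus such that $\F_+$ has a closed leaf. Let $Z\to M$ be the cylinder which belongs to the subgroup of $\pi_1(M)$ generated by this leaf. Its deck transformation group is infinite cyclic. Denote by $\Lambda_\pm\subseteq Z$ the union of the closed leaves of the lift of $\F_\pm$. These sets are closed, invariant under deck transformations, and consist of essential circles. The set $\Lambda_-$ may be empty.

A closed leaf of $\F_+$ separates $Z$ and is crossed by $E_-$ in one direction only. So every orbit of $E_-$ meets it at most once, and $\Lambda_+\cap\Lambda_-=\emptyset$. If $\Lambda_-\neq\emptyset$, then every component of $Z\setminus\Lambda_-$ is a relatively compact open annulus bounded by two closed leaves of $\F_-$.

\begin{lemma}\label{Lcoord}
Let $U$ be a component of $Z\setminus\Lambda_-$ which contains a closed leaf $c$ of $\F_+$. Then $U$ is isometric to the quotient of a periodic plane by $T$, such that $E_+$ and $E_-$ are positive multiples of $\partial_t$ and $\partial_y$, respectively. If $\Lambda_-\neq\emptyset$, every orbit of $E_-$ in $U$ runs from one boundary circle of $U$ to the other.
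\end{lemma}

\begin{proof}
We first show that every orbit of $E_-$ in $U$ meets $c$. Assume that $\Lambda_-=\emptyset$, i.e. $U=Z$. By Fact \ref{FPB} no half orbit stays between two consecutive translates of $c$. All translates are crossed in the same direction, so every orbit crosses all of them. Now assume that $\Lambda_-\ne\emptyset$. By Fact \ref{FPB} the two limit sets of an orbit in $U$ are boundary circles of $U$. They are distinct, since a closed orbit cannot attract and repel on the same side. As $c$ separates the two circles, the orbit meets $c$.

The flow of $E_-$ thus identifies $U$ with $c\times\R$. We obtain coordinates $(t,x)\in\R/\Z\times\R$ in which $E_-=\partial_x$ and $E_+$ is a positive multiple of $\partial_t+a(t,x)\partial_x$.

We claim that the solutions of $\dot x=a(t,x)$ exist for all $t\in\R$. Otherwise an arc of a leaf of $\F_+$ would leave all compact subsets of $U$ within a bounded interval of $t$. For $U=Z$ this is impossible, since the leaf cannot cross the translates of $c$. For $U\neq Z$ the arc tends to a boundary circle of $U$. As $E_+$ is transversal to this circle, the arc ends on it transversally. The leaf $\{t=0\}$ of $\F_-$ spirals onto the circle and so meets the arc infinitely often. But $t$ is strictly monotone along the arc, and hence unbounded. This proves the claim.

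On the universal cover of $U$ let $y(t,x)$ be the value at time $0$ of the solution through $(t,x)$. Then $(t,y)$ is a diffeomorphism onto $\R^2$, and $E_+$, $E_-$ are positive multiples of $\partial_t$, $\partial_y$. So $g=-\Omega\,dt\,dy$ with $\Omega>0$. The deck transformation which raises $t$ by $1$ preserves both oriented foliations, and therefore has the form $(t,y)\mapsto(t+1,f(y))$ with $f$ increasing.
\end{proof}

In these coordinates $f^{-1}$ is the return map of $E_+$ to the properly embedded line $\{t=0\}\subseteq U$. The closed leaves of $\F_+$ in $U$ correspond to the set $\Fix(f)$ of fixed points.

\begin{proof}[Proof of Theorem \ref{TCP}]
Assume that $g$ is not flat. By Theorem \ref{Trec} one of the foliations, say $\F_+$, has a closed leaf and a non-closed leaf. Let $U$ be as in Lemma \ref{Lcoord}. Apply Proposition \ref{Pplane} to $g$, and also to $-g$ in the coordinates $(t,-y)$. We find:
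\begin{equation}\label{Etwo}
\text{Each of the sets $\{f>\id\}$ and $\{f<\id\}$ is empty or an interval.}
\end{equation}
The set $Z\setminus\Lambda_+$ has infinitely many components by periodicity. If $\Lambda_-$ were empty, we would have $U=Z$, and $\R\setminus\Fix(f)$ would have infinitely many components. This contradicts \eqref{Etwo}. So $\Lambda_-\neq\emptyset$, and from now on the two foliations play symmetric roles.

Since $\Lambda_+$ does not meet $\partial U$, the set $\Lambda_+\cap U$ is compact. So $\Fix(f)$ is compact and nonempty. By \eqref{Etwo} it is a point or an interval, and $f-\id$ has opposite signs on the two complementary half lines. In other words $U$ contains exactly one block of $\F_+$, and this block either attracts the flow of $E_+$ on both sides or repels it on both sides. The same holds with the foliations exchanged.

In particular any two blocks of one foliation in $Z$ are separated by a block of the other. As $\Lambda_+$ and $\Lambda_-$ have positive distance in a lifted Riemannian metric, the blocks do not accumulate. We number them as $B_j$, $j\in\Z$, in their order along $Z$, with $B_j\subseteq\Lambda_+$ for even $j$ and $B_j\subseteq\Lambda_-$ for odd $j$. They project to finitely many blocks in $M$, which satisfy Definition \ref{DCP} (1).

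Let $U_j$ be the open annulus between $B_{j-1}$ and $B_{j+1}$. Let $N_j$ be the vector field, equal to $\pm E_-$ for even $j$ and to $\pm E_+$ for odd $j$, which crosses $B_j$ towards $B_{j+1}$. By Lemma \ref{Lcoord} the orbits of $N_j$ in $U_j$ run from $B_{j-1}$ to $B_{j+1}$. So $B_{j+1}$ attracts the flow of $N_j$ on one side, and hence on both. On $U_{j+2}$ it repels the flow of $N_{j+2}$. Therefore
\begin{equation}\label{EN}
N_{j+2}=-N_j .
\end{equation}
For even $j$ this says that $E_-$ crosses $B_j$ and $B_{j+2}$ in opposite directions. As the frame $(E_+,E_-)$ defines an orientation of $Z$, the closed orbits of $E_+$ in these two blocks go around $Z$ in opposite directions. The case of odd $j$ is symmetric. This is Definition \ref{DCP} (2).
\end{proof}

We keep the notation $B_j$, $U_j$, $N_j$ for the rest of the paper. Let $A_j:=U_j\cap U_{j+1}$ be the open annulus between $B_j$ and $B_{j+1}$. It embeds into $M$. In the periodic plane of $U_j$ or of $U_{j+1}$ it lifts to $\R\times I$, where $I$ is an $f$-invariant open half line without fixed points. Choose a diffeomorphism $\psi\colon I\to\R$ with $\psi\circ f=\psi+1$. Then
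\begin{equation}\label{Etau}
\tau:=t-\psi(y)
\end{equation}
descends to a proper function on $A_j$. Its level sets are essential circles transversal to both foliations. If $f<\id$ on $I$, then $\psi'<0$. In this case the circles are spacelike, and $d\tau$ is positive on all future-pointing vectors.

\begin{proof}[Proof of Theorem \ref{Tgen}]
Conjugate points are simple zeros of a solution of \eqref{EJacobi}, so they persist under small perturbations. This shows openness.

Assume that there is a nonempty open set $\mathcal O$ of metrics without conjugate points. By \eqref{Eframe} every small perturbation of the frame defines a small perturbation of the metric. The vector fields whose closed orbits are all hyperbolic are $C^\infty$-dense by the Kupka-Smale theorem, see \cite{pdm}. Hence $\mathcal O$ contains a non-flat metric $g$ whose closed lightlike leaves are all hyperbolic. By Theorem \ref{TCP} it is of Clifton-Pohl type, and every block is a single leaf.

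Let $A\in\{A_{-1},A_0\}$ be the annulus which corresponds to $I=\{f<\id\}$ in the periodic plane of $U_0$, and let $\tau$ be as in \eqref{Etau}. Causal curves with endpoints in $\R\times I$ stay in $\R\times I$. Denote by $L>0$ the supremum of the lengths of causal curves in $A$, and by $L(z)$ the supremum over those which pass through $z\in A$.

{\it Step 1: $L$ is finite, and for every $\eta>0$ there is a compact set $K\subseteq A$ such that every causal curve in $A$ has length at most $\eta$ outside $K$.}

Consider the end of $A$ at $B_0$. After translating $y$ and, if necessary, reversing the time orientation and replacing $(t,y,T)$ by $(-t,-y,T^{-1})$, we have $I=(-\infty,0)$. Hyperbolicity gives $f'(0)>1$. So there is a $\lambda\in(0,1)$ with $|f^{-i}(-s)|\le\lambda^is$ for all $i\ge0$ and all small $s>0$. Any future-pointing curve in $[0,\infty)\times[-s,0)$ can be extended within this set to run from $z_0(-s)$ to a line $\{t=n\}$. It then passes through points $z_i(x_i)$ with $f^{-i}(-s)\le x_i<0$. As $\Omega$ is bounded on $[0,1]\times[-1,0]$, we have
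$$h(x_i,x_{i+1})\le C\sqrt{f(x_{i+1})-x_i}\le C\sqrt{|x_i|}\le C\sqrt{\lambda^is}.$$
Summing over $i$, the length of the curve is at most $\eta/2$ if $s$ is small. The image $V\subseteq A$ of $[0,\infty)\times[-s,0)$ is a neighborhood of the end, and future-pointing curves in $A$ cannot leave it. So every causal curve in $A$ has length at most $\eta/2$ in $V$.

Since $A$ contains an essential spacelike circle, it corresponds to $\{f<\id\}$ also in the periodic plane around its other boundary leaf. The same argument yields a neighborhood $V'$ of the other end. Let $K$ be the closure of $A\setminus(V\cup V')$. On $K$ the length of future-pointing vectors is bounded by a multiple of $d\tau$, and $\tau$ is bounded. Hence $L<\infty$.

{\it Step 2: $L(z)=L$ for all $z\in A$.}

Choose $p\ll q$ in $\R\times I$ with $d(p,q)$ close to $L$. Moving $p$ to the past and $q$ to the future, we can assume $\tau(p)<\tau(z)<\tau(q)$. Let $p'$ be the coordinatewise minimum of $p$ and $Tp$, and $q'$ the coordinatewise maximum of $q$ and $Tq$. Let $(p_s,q_s)$ move linearly from $(p,q)$ to $(p',q')$ and from there to $(Tp,Tq)$. At every time either $p_s\le p\ll q\le q_s$ or $p_s\le Tp\ll Tq\le q_s$. So the geodesic from $p_s$ to $q_s$ has length at least $d(p,q)$ and crosses the line $\{\tau=\tau(z)\}$. By Lemma \ref{Luniq} the crossing point moves continuously from its initial position to the image of that position under $T$. On the way it passes a lift of $z$. This shows $L(z)\ge d(p,q)$.

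Step 2 applies equally to every metric in $\mathcal O$ conformal to $g$. We indicate the metric by a subscript.

{\it Step 3: A conformal perturbation.}

Let $z\neq z'$ be points of $A$ on the same level set of $\tau$. Near this level set the Riemannian length of a causal curve is bounded by a multiple of its increment in $\tau$. Hence $z'$ has a neighborhood which meets no causal curve in $A$ through $z$. Take $K$ from Step 1 for $\eta=L/2$. We obtain points $\hat z_1,\dots,\hat z_k\in A$ and non-negative functions $\phi_1,\dots,\phi_k\in C_c^\infty(A)$ with $\sum\phi_i\ge1$ on $K$, such that $\phi_i$ vanishes on all causal curves in $A$ through $\hat z_i$. For small $s>0$ the metrics
$$g_0:=g,\qquad g_i:=e^{2s(\phi_1+\dots+\phi_i)}g\quad(1\le i\le k)$$
on $M$ belong to $\mathcal O$. By Step 2
$$L_{g_i}=L_{g_i}(\hat z_i)=L_{g_{i-1}}(\hat z_i)=L_{g_{i-1}},$$
and so $L_{g_k}=L$. On the other hand a causal curve in $A$ of $g$-length $\ell$ has $g$-length at least $\ell-L/2$ in $K$. This gives $L_{g_k}\ge L+(e^s-1)L/2>L$, a contradiction.
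\end{proof}

\subsection{Proofs to Section \ref{secrig}}

\begin{proof}[Proof of Theorem \ref{Tmain}]
A closed flat Lorentzian manifold is complete, see \cite{carriere}. An isometry of the Minkowski plane which preserves orientation and time orientation and has no fixed point is a translation. So a flat time oriented torus is the quotient of the Minkowski plane by a lattice, and (i) implies the other statements.

The properties (ii)--(v) and the absence of conjugate points pass to finite covers. It remains to show that each of (ii)--(v) fails for a non-flat time oriented torus $(M,g)$ without conjugate points. By Theorem \ref{TCP} such a torus is of Clifton-Pohl type, say with $4l$ blocks, $l\ge1$. We use the notation of Section \ref{secpcp}.

(ii) In every $A_j$ choose a level circle $\Gamma_j$ of a function \eqref{Etau}. Both $N_j$ and $N_{j+1}$ cross $\Gamma_j$ and the neighboring level circles towards $B_{j+1}$. Define a vector field $N$ on $Z$ to be $N_j$ between $\Gamma_{j-1}$ and $\Gamma_j$, except that in a thin collar of $\Gamma_j$ we pass from $N_j$ to $N_{j+1}$ by convex combination. We make all choices invariant under deck transformations, so that $N$ descends to $M$. Every orbit of $N$ crosses all the circles $\Gamma_j$. By Fact \ref{Fflow}, in suitable coordinates $N$ is a positive multiple of $\partial_t+a\partial_x$. It is thus homotopic to a constant vector field through fields without zeros.

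Every diffeomorphism of $\R^2/\Z^2$ is isotopic to a linear one, so the homotopy class of the constant line fields does not depend on the coordinates. The timelike line fields of a flat metric lie in this class. If $g$ were homotopic to a flat metric, the line fields spanned by $E_++E_-$ and by $N$ would therefore be homotopic. The first one is constant with respect to the frame $(E_+,E_-)$. By \eqref{EN} the field $N$ passes successively through $N_0,N_1,-N_0,-N_1,N_0,\dots$ along straight segments. It makes $l\neq0$ full turns with respect to the frame along a loop in $M$ which crosses each of the $4l$ collars once. So (ii) fails.

(iii) We use an area argument, compare \cite{cr}. In the periodic plane of $U_0$ choose an open interval $I'$ whose iterates under $f$ are pairwise disjoint. Then $\R\times I'$ embeds into $U_0$, which has finite area. Hence $\int_\R\Omega(t,y)\,dt<\infty$ for almost every $y\in I'$. Along the lightlike geodesic $\R\times\{y\}$ the quantity $\Omega\dot t$ is constant, so this integral is the total range of an affine parameter. The geodesic is incomplete.

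(iv) Let $c_0\subseteq B_0$ and $c_2\subseteq B_2$ be closed leaves, oriented by $E_+$, and orient $M$ by $(E_+,E_-)$. A closed future-pointing timelike curve in $M$ crosses the projections of $c_0$ and $c_2$ only positively. These represent opposite homology classes, so both intersection numbers vanish. No closed timelike curve passes through the projection of $c_0$.

(v) A smooth curve in $Z$ which is transversal to $\F_+$ can be oriented so that it crosses all leaves in the direction of $E_-$. By \eqref{EN} the field $E_-$ points into the annulus between $c_0$ and $c_2$ along both boundary circles, or out of it along both. Hence no connected transversal meets both $c_0$ and $c_2$. But a smooth spacelike Cauchy curve of the universal cover would meet every lightlike leaf, and would project to such a transversal. So the universal cover is not globally hyperbolic.
\end{proof}

\begin{thebibliography}{99}

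\bibitem{adh} L. Andersson, M. Dahl, R. Howard, \emph{Boundary and lens rigidity of Lorentzian surfaces}, Trans. Amer. Math. Soc. 348 (1996), 2307--2329.

\bibitem{bangert} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.

\bibitem{bm1} C. Bavard, P. Mounoud, \emph{Sur les surfaces lorentziennes compactes sans points conjugu\'es}, Geom. Topol. 17 (2013), 469--492.

\bibitem{bm2} C. Bavard, P. Mounoud, \emph{Extensions maximales et classification des tores lorentziens munis d'un champ de Killing}, Ann. Inst. Fourier 70 (2020), 67--168; numbering as in arXiv:1510.01253.

\bibitem{bee} J. K. Beem, P. E. Ehrlich, K. L. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{bs} A. N. Bernal, M. S\'anchez, \emph{On smooth Cauchy hypersurfaces and Geroch's splitting theorem}, Comm. Math. Phys. 243 (2003), 461--470.

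\bibitem{bp} M. Bialy, L. Polterovich, \emph{Hopf-type rigidity for Newton equations}, Math. Res. Lett. 2 (1995), 695--700.

\bibitem{bi} D. Burago, S. Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. 4 (1994), 259--269.

\bibitem{carriere} Y. Carri\`ere, \emph{Autour de la conjecture de L. Markus sur les vari\'et\'es affines}, Invent. Math. 95 (1989), 615--628.

\bibitem{cr} Y. Carri\`ere, L. Rozoy, \emph{Compl\'etude des m\'etriques lorentziennes de $T^2$ et diff\'eomorphismes du cercle}, Bol. Soc. Brasil. Mat. 25 (1994), 223--235.

\bibitem{fcs} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{gpr} M. Guti\'errez, F. J. Palomo, A. Romero, \emph{Lorentzian manifolds with no null conjugate points}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 363--375.

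\bibitem{hh} G. Hector, U. Hirsch, \emph{Introduction to the Geometry of Foliations, Part A}, Vieweg, 1981.

\bibitem{herman} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem{hopf} E. Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA 34 (1948), 47--51.

\bibitem{pjc2} L. Jin, L. Peng, X. Cui, \emph{On class A Lorentzian 2-tori with poles II: Foliations by timelike lines}, arXiv:1811.11342.

\bibitem{mehidi} L. Mehidi, \emph{On the existence and stability of two-dimensional Lorentzian tori without conjugate points}, arXiv:1902.04505.

\bibitem{mounoud} P. Mounoud, \emph{Projective properties of Lorentzian surfaces}, arXiv:1610.01408.

\bibitem{pdm} J. Palis, W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{pjc1} L. Peng, L. Jin, X. Cui, \emph{On class A Lorentzian 2-tori with poles I: Closed geodesics pass through poles}, arXiv:1805.11345.

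\bibitem{suhr1} S. Suhr, \emph{Class A spacetimes}, arXiv:1012.4200.

\bibitem{suhr2} S. Suhr, \emph{Aubry-Mather theory for Lorentzian manifolds}, arXiv:1102.1386.

\end{thebibliography}

\end{document}
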